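\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsection}{\normalfont\itshape}{\thesubsection.\enspace}{1pt}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Liouville theorems for the stationary MHD system\\
under the decay of a single velocity component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We prove that a smooth solution of the stationary incompressible MHD system in $\R^3$, with finite Dirichlet integral and zero limit at infinity, is trivial as soon as one Cartesian component of the velocity is $O(|x|^{-\gamma})$ for some $\gamma>7/4$, or its radial component is $O(|x|^{-3/2})$. No further assumption is made on the magnetic field, the viscosity and the magnetic diffusivity are arbitrary, and $u$ may be replaced by any combination $u+cb$. If both $u_3$ and $b_3$ decay, then $\gamma>5/4$ is enough.
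The core of the proof is a quantitative form of Zeldovich's antidynamo argument, valid for every divergence-free drift of finite Dirichlet integral. It recovers $b_3$ from $u_3$ with an accuracy that exactly matches a new logarithmic criterion on the total pressure.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:introduction}

This paper concerns the stationary incompressible magnetohydrodynamic (MHD) system in $\R^3$,
\begin{equation}\label{eq:mhd}
\begin{cases}
-\nu\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla P=0,\\
-\eta\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u=0,\\
\Div u=\Div b=0,
\end{cases}
\end{equation}
for a velocity $u$, a magnetic field $b$ and a total pressure $P$. The viscosity $\nu$ and the magnetic diffusivity $\eta$ are arbitrary positive constants. Points are denoted by $x=(x_h,z)\in\R^2\times\R$, and $\jx=(1+|x|^2)^{1/2}$. All solutions are smooth and obey
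\begin{equation}\label{eq:background}
\int_{\R^3}(|\nabla u|^2+|\nabla b|^2)\,dx<\infty,
\qquad |u(x)|+|b(x)|\to0\quad\text{as }|x|\to\infty .
\end{equation}
The Liouville problem asks whether \eqref{eq:background} implies $u=b=0$. We show that it does when a single scalar component of the velocity decays fast enough, with no additional information on $b$.

The difficulty can be read from the local energy identity. For $\chi\in C_c^\infty(\R^3)$,
\begin{equation}\label{eq:local-energy}
\begin{aligned}
\int\chi\,(\nu|\nabla u|^2+\eta|\nabla b|^2)
={}&\frac12\int(\nu|u|^2+\eta|b|^2)\Delta\chi\\
&+\int\Bigl(P+\frac{|u|^2+|b|^2}2\Bigr)u\cdot\nabla\chi-\int(u\cdot b)\,b\cdot\nabla\chi .
\end{aligned}
\end{equation}
Condition \eqref{eq:background} corresponds to fields of size $R^{-1/2}$ at distance $R$, so it allows the last two terms to be of size $R^{1/2}$. The last term also shows that energy can cross a surface to which the velocity is tangent: it is carried by the magnetic field.

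Most criteria for \eqref{eq:mhd} involve all components of one or both fields. Chae, Degond and Liu~\cite{CDL} assumed $u,b\in L^{9/2}$, and Chae and Weng~\cite{ChaeWeng} assumed $u\in L^3$. Chen, Li and Wang~\cite{ChenLiWang} treated $u\in\mathrm{BMO}^{-1}$ with $b\in L^{6,\infty}$. Growth conditions on Lebesgue norms are studied in~\cite{CNY}, and anisotropic conditions in~\cite{Chae2023}.

For $b=0$ one obtains the Liouville problem for the stationary Navier--Stokes equations, which is open. The basic criterion there is Galdi's $u\in L^{9/2}$~\cite[Theorem X.9.5]{Galdi}. It was refined in \cite{ChaeWolf,KTW,Seregin}, and Wu~\cite{Wu} recently passed the corresponding exponent $9/5$ for the vorticity. Several of these arguments rest on the maximum principle for the head pressure, which is not available for \eqref{eq:mhd}.

Conditions on a part of the field are more recent. For the Navier--Stokes equations, Vergara-Hermosilla~\cite{VH} used the radial velocity, and Liu and Luo~\cite{LiuLuoNS} used one or two Cartesian components. For fractional MHD systems, Ai and Vergara-Hermosilla~\cite{AiVH} used the radial components of $u$ and $b$. The work closest to ours is that of Liu and Luo~\cite{LiuLuo} on \eqref{eq:mhd}. They proved that $u=b=0$ if
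\begin{equation}\label{eq:LL}
u_3\in L^{p,\infty}\quad\text{and}\quad b_3\in L^{q,\infty},\qquad 1\le p,q<2,
\end{equation}
and that, when $\nu=\eta$, such a condition on one of $u_3\pm b_3$ suffices. For power laws, \eqref{eq:LL} means decay faster than $|x|^{-3/2}$.

Thus, as far as we know, every criterion of this type for \eqref{eq:mhd} restricts the magnetic field as well as the velocity. The antidynamo theorems suggest that this should be unnecessary. A planar flow cannot sustain a magnetic field (Zeldovich~\cite{Zeldovich}), and neither can a flow tangent to concentric spheres (Bullard and Gellman~\cite{BullardGellman}, Backus~\cite{Backus}). We prove the corresponding Liouville theorems, with a normal velocity that decays instead of vanishing.

\subsection{Main results}

Function spaces and integrals are over $\R^3$ when no domain is given. By rotation invariance, the third axis stands for any fixed direction.

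\begin{theorem}\label{thm:main}
Let $(u,b,P)$ be a smooth solution of \eqref{eq:mhd} satisfying \eqref{eq:background}, let $c\in\R$, and put $f=u_3+cb_3$. Suppose that
\begin{equation}\label{eq:decay}
|f(x)|\le C\jx^{-\gamma}
\end{equation}
for some $\gamma>7/4$. Then $u=b=0$ and $P$ is constant. The same is true if \eqref{eq:decay} holds with $\gamma=3/2$ and $\nabla f\in L^{6/5}$.
\end{theorem}

For $c=0$ the hypothesis involves $u_3$ alone. For $c=\pm1$ it involves one component of one Els\"asser field $\zeta^\pm=u\pm b$, without the restriction $\nu=\eta$. No smallness is required. The last assertion covers $|\nabla u_3|\le C\jx^{-\gamma-1}$ for every $\gamma>3/2$, which is the range of rates in \eqref{eq:LL}.

For the radial component the rate $3/2$ is reached without any condition on derivatives.

\begin{theorem}\label{thm:radial}
Let $(u,b,P)$ be a smooth solution of \eqref{eq:mhd} satisfying \eqref{eq:background}. Suppose that, for some $c\in\R$,
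\begin{equation}\label{eq:radial-decay}
\Bigl|\frac{x}{|x|}\cdot(u+cb)(x)\Bigr|\le C\jx^{-3/2},\qquad x\ne0 .
\end{equation}
Then $u=b=0$ and $P$ is constant.
\end{theorem}

In the two situations considered in~\cite{LiuLuo}, our method gives a rate below $3/2$.

\begin{theorem}\label{thm:two}
Let $(u,b,P)$ be a smooth solution of \eqref{eq:mhd} satisfying \eqref{eq:background}, and let $\gamma>5/4$. Suppose that either
\begin{itemize}
\item[(i)] $|u_3|+|b_3|\le C\jx^{-\gamma}$, or
\item[(ii)] $\nu=\eta$, and $|\zeta_3^+|\le C\jx^{-\gamma}$ or $|\zeta_3^-|\le C\jx^{-\gamma}$.
\end{itemize}
Then $u=b=0$ and $P$ is constant.
\end{theorem}

Liu and Luo asked whether the exponent $2$ in \eqref{eq:LL} is optimal. Theorem~\ref{thm:two} shows that it is not optimal for pointwise bounds, since it admits the power laws $\jx^{-3/p}$ for all $p<12/5$. Our hypotheses are not translation invariant, so our theorems do not contain those of~\cite{LiuLuo}. The problem under \eqref{eq:background} alone remains open; see Remarks~\ref{rem:c} and~\ref{rem:limits}.

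\subsection{Strategy of the proof}

The starting point is the following set of scalar identities.

\begin{lemma}\label{lem:structural}
Let $(u,b,P)$ solve \eqref{eq:mhd}, let $c\in\R$, and put $a=u+cb$, $f=a_3$, $\theta=b_3$. Then
\begin{align}
-\eta\Delta\theta+a\cdot\nabla\theta&=b\cdot\nabla f,\label{eq:theta}\\
-\eta\Delta(x\cdot b)+a\cdot\nabla(x\cdot b)&=b\cdot\nabla(x\cdot a),\label{eq:Theta}\\
\partial_zP&=\nu\Delta f+\Div(fv)+w\cdot\nabla\theta,\label{eq:directional}
\end{align}
where
\[
v=\frac{c\nu}{\eta}\,b-u,\qquad
w=c\Bigl(1-\frac\nu\eta\Bigr)u+\Bigl(1-\frac{c^2\nu}{\eta}\Bigr)b .
\]
\end{lemma}

\begin{proof}
The induction equation is unchanged when $u$ is replaced by $a$. Its third component is \eqref{eq:theta}. Its scalar product with $x$ is \eqref{eq:Theta}, because $\Delta(x\cdot b)=x\cdot\Delta b$ and the two terms $a\cdot b$ cancel. Inserting $u_3=f-c\theta$ in the third momentum equation gives
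\[
\partial_zP=\nu\Delta f-u\cdot\nabla f+(cu+b)\cdot\nabla\theta-c\nu\Delta\theta .
\]
We eliminate $\Delta\theta$ by \eqref{eq:theta} and use $\Div v=0$ to get \eqref{eq:directional}.
\end{proof}

As in~\cite{LiuLuo}, we recover $P$ from its vertical derivative and then test the Els\"asser equations with truncations. The new obstacle is the term $w\cdot\nabla\theta$, on which nothing is assumed.

If $f=0$, then \eqref{eq:theta} and the maximum principle give $\theta=0$. This is the first step of Zeldovich's argument. For $f\neq0$, the drift $a$ may be of size $R^{-1/2}$, far above the critical size $R^{-1}$, so \eqref{eq:theta} is not a perturbation of the Poisson equation. We nevertheless prove in Proposition~\ref{prop:theta} that
\begin{equation}\label{eq:intro-theta}
\int_{|x|>R}|\nabla\theta|^2\,dx\le C\,\frac{\log R}{R}.
\end{equation}
Up to the logarithm, this is the rate of the Newtonian potential. The proof is by duality, and uses that bounded solutions of the adjoint equation have their gradient in $L^4$, with a bound independent of the size of the domain.

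Estimate \eqref{eq:intro-theta} does not give $P\in L^2$, which is the criterion used in~\cite{LiuLuo}. Proposition~\ref{prop:pressure} turns it into $\|P\|_{L^2(B_R)}\le C\log R$. Proposition~\ref{prop:energy} then shows, by a logarithmic truncation, that exactly this growth can be afforded. For Theorem~\ref{thm:radial} no pressure recovery is needed, and \eqref{eq:Theta} is handled by a weighted energy estimate.

\section{Preliminaries}\label{sec:prelim}

We write $U=(u,b)$, $B_R=\{|x|<R\}$ and $A_k=\{2^k\le|x|<2^{k+1}\}$. Constants $C$ may depend on the solution and on the fixed parameters, but not on $R$, $k$, $\delta$, $\varepsilon$ or the test functions. By a cutoff at scale $R$ we mean a function $\chi(x/R)$ with $\chi\in C_c^\infty$ fixed and $0\le\chi\le1$. For $R\ge1$, the gradient of such a cutoff is bounded in $L^3\cap L^\infty$ uniformly in $R$.

\subsection{Normalized pressure and the Hardy source}

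\begin{lemma}[Background estimates]\label{lem:background}
Under \eqref{eq:mhd} and \eqref{eq:background} we have
\[
U\in L^6\cap L^\infty,\qquad U/|x|\in L^2,\qquad \nabla U\in L^\infty .
\]
After subtraction of a constant, $P\in L^3$. Moreover $\Delta P\in\mathcal H^1\cap L^\infty$, where $\mathcal H^1$ is the real Hardy space.
\end{lemma}

\begin{proof}
The bounds on $U$ are the Sobolev and Hardy inequalities. The normalized pressure is $\sum R_iR_j(u_iu_j-b_ib_j)\in L^3$, with $R_i$ the Riesz transforms; see \cite[Lemma 2.3]{LiuLuo}. The nonlinear terms are divergences of bounded tensors. Interior estimates for the Stokes and Poisson equations on unit balls \cite[Chapter IV]{Galdi} therefore give uniform local $W^{1,r}$ bounds, and then uniform local $W^{2,r}$ bounds, for every $r<\infty$. Hence $\nabla U\in L^\infty$. Finally,
\[
-\Delta P=\sum_j(\partial_ju\cdot\nabla u_j-\partial_jb\cdot\nabla b_j).
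\]
Each term is the product of a divergence-free and a curl-free field in $L^2$, and such products belong to $\mathcal H^1$ by~\cite{CLMS}.
\end{proof}

From now on $P$ is normalized. Fix a radial function $K\ge0$ in $C_c^\infty(B_1)$ with integral one, and write $K_\delta=\delta^{-3}K(\cdot/\delta)$.

\begin{lemma}\label{lem:hardy}
There is a function $H\in L^1\cap L^\infty$ such that $|P-K_\delta*P|\le\delta^2H$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Let $\Phi\in C_c^\infty$ be the radial function with $\nabla\Phi=-xK$, and let $\Phi_t=t^{-3}\Phi(\cdot/t)$. Then $\partial_tK_t=t\Delta\Phi_t$, so
\[
K_\delta*P-P=\int_0^\delta t\,\Phi_t*\Delta P\,dt .
\]
Take $H=\sup_{t>0}|\Phi_t*\Delta P|$. It is bounded because $\Delta P$ is bounded. It is integrable by the maximal characterization of $\mathcal H^1$ \cite[Chapter III]{Stein}.
\end{proof}

\subsection{Logarithmic estimates on planes and lines}

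The first estimate is of Brezis--Gallou\"et type~\cite{BG}.

\begin{lemma}\label{lem:log}
Let $R\ge2$, and let $V\in C^1(\R^2)$ be supported in a disc of radius $4R$. Then
\[
\|V\|_{L^\infty(\R^2)}^2\le C\log R\,\|\nabla V\|_{L^2(\R^2)}^2+CR^{-2}\|\nabla V\|_{L^\infty(\R^2)}^2 .
\]
\end{lemma}

\begin{proof}
For $y$ in the disc, $|V(y)|\le\frac1{2\pi}\int_{|y'-y|<8R}|\nabla V(y')|\,|y-y'|^{-1}dy'$. Use the supremum of $|\nabla V|$ where $|y'-y|<1/R$, and the Cauchy--Schwarz inequality elsewhere.
\end{proof}

For $k\ge1$ define $d_k>0$ by
\[
d_k^2=2^{-k}+\int_{2^{k-1}<|x|<2^{k+2}}\Bigl(|\nabla U|^2+\frac{|U|^2}{|x|^2}\Bigr)dx .
\]
Lemma~\ref{lem:background} shows that $\sum_kd_k^2<\infty$.

\begin{lemma}\label{lem:line}
For all $k\ge1$ and $x_h\in\R^2$,
\[
\int_{\{z:\,(x_h,z)\in A_k\}}|U(x_h,z)|^2\,dz\le Ck\,d_k^2 .
\]
\end{lemma}

\begin{proof}
Let $R=2^k$, and let $\chi$ be a cutoff at scale $R$, equal to one on $A_k$ and supported in $\{R/2<|x|<4R\}$. Then $\|\nabla(\chi U)\|_2\le Cd_k$ and $\|\nabla(\chi U)\|_\infty\le C$. Apply Lemma~\ref{lem:log} to $(\chi U)(\cdot,z)$ and integrate over $|z|<4R$.
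\end{proof}

\section{Structure lemmas}\label{sec:structure}

We now estimate the solutions of the three identities in Lemma~\ref{lem:structural}, one at a time.

\subsection{The vertical magnetic component}

The results of this subsection concern only the scalar equation \eqref{eq:theta}. Call a smooth function or vector field \emph{admissible} if it is bounded, belongs to $L^6$, and has its gradient in $L^2$.

We begin with the gradient estimate for the adjoint equation. It combines the differentiated equation with the Gagliardo--Nirenberg inequality, a combination familiar from advection--diffusion with Sobolev drifts; compare~\cite{BrueNguyen}.

\begin{lemma}\label{lem:L4}
Let $a$ be admissible and divergence free, and let $\varepsilon\ge0$ and $R\ge1$. If $G$ is smooth and
\[
-\eta\Delta G-a\cdot\nabla G+\varepsilon G=0,\qquad |G|\le\tau\qquad\text{in }B_{2R},
\]
then $\|\nabla G\|_{L^4(B_R)}\le C\tau$, where $C$ depends only on $\eta$ and $\|\nabla a\|_2$.
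\end{lemma}

\begin{proof}
Let $\phi$ be a cutoff at scale $R$, equal to one on $B_R$ and supported in $B_{2R}$. Put
\[
I=\int\phi^4|\nabla G|^4,\qquad J=\int\phi^4|\nabla^2G|^2 .
\]
Apply $\partial_i$ to the equation, multiply by $\phi^4\partial_iG$, sum over $i$ and integrate. The term with $\varepsilon$ has a favorable sign. Since $\Div a=0$, we get
\begin{align*}
\eta J&\le4\eta\int\phi^3|\nabla\phi||\nabla G||\nabla^2G|
+\int\phi^4|\nabla a||\nabla G|^2+2\int\phi^3|a||\nabla\phi||\nabla G|^2\\
&\le4\eta\|\nabla\phi\|_4\,I^{1/4}J^{1/2}
+\bigl(\|\nabla a\|_2+2\|a\|_6\|\nabla\phi\|_3\bigr)I^{1/2}.
\end{align*}
Hence $J\le CI^{1/2}$. On the other hand,
\[
I=-\int G\,\Div(\phi^4|\nabla G|^2\nabla G)
\le C\tau\bigl(I^{1/2}J^{1/2}+\|\nabla\phi\|_4\,I^{3/4}\bigr)\le C\tau I^{3/4}.
\]
Therefore $I^{1/4}\le C\tau$.
\end{proof}

\begin{proposition}[Recovery of $b_3$]\label{prop:theta}
Let $a,b,\theta,f$ be admissible, with $\Div a=\Div b=0$, and let \eqref{eq:theta} hold. Suppose that
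\begin{equation}\label{eq:f-tail}
\|f\|_{L^3(|x|>R)}\le CR^{-1/2}\qquad(R>0),
\end{equation}
and that $f\in L^{12/7}$ or $\nabla f\in L^{6/5}$. Then
\begin{equation}\label{eq:theta-tail}
\int_{|x|>R}|\nabla\theta|^2\,dx\le C\,\frac{\log R}{R}\qquad(R\ge2).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $R\ge32$. Fix a vector field $\Xi\in C_c^\infty(\{|x|>R\})$ with $\|\Xi\|_2=1$. It suffices to bound $|\int\Xi\cdot\nabla\theta|$ by $C(\log R/R)^{1/2}$.

\emph{Step 1. The adjoint problem.}
For $0<\varepsilon\le1$, the Lax--Milgram theorem gives a solution $G\in H^1$ of
\begin{equation}\label{eq:adjoint}
-\eta\Delta G-a\cdot\nabla G+\varepsilon G=-\Div\Xi .
\end{equation}
Indeed, $a$ is bounded and the drift term is antisymmetric. The solution is smooth, and testing with $G$ gives
\begin{equation}\label{eq:G-energy}
\|\nabla G\|_2+\|G\|_6+\varepsilon^{1/2}\|G\|_2\le C .
\end{equation}
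Next test with $t^{-1}\max\{-t,\min\{G,t\}\}$. The drift term again vanishes, and letting $t\to0$ we obtain $\|\varepsilon G\|_1\le\|\Div\Xi\|_1$. Since $\|\varepsilon G\|_2\le C\varepsilon^{1/2}$, interpolation shows that, for fixed $\Xi$,
\begin{equation}\label{eq:eps}
\|\varepsilon G\|_{6/5}\to0\qquad\text{as }\varepsilon\to0 .
\end{equation}

Let $\chi_\rho$ be a cutoff at scale $\rho$, equal to one on $B_\rho$. Test \eqref{eq:adjoint} with $\chi_\rho\theta$ and \eqref{eq:theta} with $\chi_\rho G$. The terms containing $\nabla\chi_\rho$ are bounded by a constant multiple of
\[
\|\theta\|_6\|\nabla G\|_{L^2(|x|>\rho)}+\rho^{-1}\|G\|_2\|\nabla\theta\|_2+\rho^{-1}\|a\theta\|_\infty\|G\|_1 ,
\]
which tends to zero as $\rho\to\infty$. Comparing the two limits gives
\begin{equation}\label{eq:duality}
\int\Xi\cdot\nabla\theta=\int G\,b\cdot\nabla f+\varepsilon\int\theta G .
\end{equation}

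\emph{Step 2. The size of $G$ near the origin.}
Put $\tau=\sup_{B_{R/8}}|G|$. We claim that
\begin{equation}\label{eq:tau}
\tau^2\le C\,\frac{\log R}{R}.
\end{equation}
We use the classical combination of the maximum principle with slicing; see~\cite{AlbrittonDong} for its role in the theory of divergence-free drifts.

Equation \eqref{eq:adjoint} is homogeneous in $B_R$, and its coefficients are bounded uniformly in $\varepsilon$. Interior estimates on unit balls \cite[Chapter 9]{GT} and \eqref{eq:G-energy} give $|G|+|\nabla G|\le C$ in $B_{3R/4}$. Let $\chi$ be a cutoff at scale $R$, equal to one on $B_{R/2}$ and supported in $B_{3R/4}$. Then
\[
\|\nabla(\chi G)\|_2+\|\nabla(\chi G)\|_\infty\le C .
\]
For $R/8<r<R/4$, the cube $[-r,r]^3$ contains $B_{R/8}$ and is contained in $B_{R/2}$. By the maximum principle, $|G|\ge\tau$ at some point of its boundary. Lemma~\ref{lem:log}, applied to $\chi G$ on the six planes containing the faces, yields
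\[
\tau^2\le C\log R\sum_{i=1}^3\int_{\{|x_i|=r\}}|\nabla(\chi G)|^2\,dS+CR^{-2}.
\]
Averaging over $r\in(R/8,R/4)$ proves \eqref{eq:tau}.

\emph{Step 3. The source term.}
Let $\psi$ be a cutoff at scale $R$, equal to one on $B_{R/32}$ and supported in $B_{R/16}$. Write $G=\psi G+(1-\psi)G$. For the outer part we integrate by parts, which is legitimate because $G\in H^1\cap L^1$. By \eqref{eq:f-tail} and \eqref{eq:G-energy},
\[
\Bigl|\int(1-\psi)G\,b\cdot\nabla f\Bigr|
\le\|f\|_{L^3(|x|>R/32)}\|b\|_6\|\nabla((1-\psi)G)\|_2\le CR^{-1/2}.
\]
If $\nabla f\in L^{6/5}$, the inner part is at most $\tau\|b\|_6\|\nabla f\|_{6/5}$. If $f\in L^{12/7}$, we integrate by parts and use Lemma~\ref{lem:L4} in $B_{R/8}$. Since $\frac7{12}+\frac16+\frac14=1$,
\[
\Bigl|\int\psi G\,b\cdot\nabla f\Bigr|
\le\|f\|_{12/7}\|b\|_6\|\nabla(\psi G)\|_4\le C\tau .
\]
In both cases \eqref{eq:tau} bounds the first term on the right of \eqref{eq:duality} by $C(\log R/R)^{1/2}$, with $C$ independent of $\varepsilon$ and $\Xi$. The second term tends to zero with $\varepsilon$, by \eqref{eq:eps} and $\theta\in L^6$. This proves \eqref{eq:theta-tail}.
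\end{proof}

\subsection{The total pressure}

The next proposition integrates \eqref{eq:directional} along vertical rays. The use of the Hardy source to control small scales, followed by a pointwise optimization in the manner of Hedberg~\cite{Hedberg}, is taken from \cite[Proposition 3.1]{LiuLuo}. Here we work on each annulus separately and allow an additional term $g$.

\begin{proposition}[Logarithmic pressure bound]\label{prop:pressure}
Let $(u,b,P)$ be a smooth solution of \eqref{eq:mhd} satisfying \eqref{eq:background}, and let $\gamma>5/4$. Suppose that
\begin{equation}\label{eq:abstract}
\partial_zP=\Delta f+\Div F+g,
\end{equation}
where $f,F,g$ are smooth and
\[
|f|\le C\jx^{-\gamma},\qquad |F|\le C\jx^{-\gamma}|U|,\qquad |g|\le C|U|h,
\]
for some $h\ge0$ with $\int_{|x|>R}h^2\le CR^{-1}\log R$ for all $R\ge2$. Then
\begin{equation}\label{eq:pressure-conclusion}
|P(x)|\le C\jx^{-1/8},\qquad \int_{B_R}P^2\,dx\le C(\log R)^2\quad(R\ge2).
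\end{equation}
\end{proposition}

\begin{proof}
Since $P$ is continuous, it is enough to estimate it on $A_k$ for large $k$. Put $R=2^k$.

\emph{Step 1. Integrals on vertical lines.}
A vertical line meets $A_j$ in a set of length at most $2^{j+2}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:line}, for every $x_h$,
\begin{equation}\label{eq:F-line}
\int_{\{z:\,|x|\ge R/2\}}|F|\,dz\le C\sum_{j\ge k-1}2^{j(1/2-\gamma)}j^{1/2}d_j\le Ck^{1/2}R^{1/2-\gamma}.
\end{equation}
Set $\Lambda_k(x_h)=\int_{\{z:\,|x|\ge R/2\}}|g|\,dz$. The same two tools give
\[
\|\Lambda_k\|_{L^2(\R^2)}\le C\sum_{j\ge k-1}j^{1/2}d_j\|h\|_{L^2(A_j)}\le C\sum_{j\ge k-1}j\,d_j\,2^{-j/2}.
\]
Since $j\le k(1+|j-k|)$, it follows that
\begin{equation}\label{eq:Lambda}
\|\Lambda_k\|_{L^2(\R^2)}\le Ck\,R^{-1/2}\lambda_k,\qquad
\lambda_k=\sum_{j\ge1}2^{-|j-k|/4}d_j .
\end{equation}
By Young's inequality, $\sum_k\lambda_k^2<\infty$.

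\emph{Step 2. A pointwise bound.}
Let $x\in A_k$ and $0<\delta\le R/4$. Put $e=e_3$ if $z\ge0$, and $e=-e_3$ otherwise. Then $|x+se|^2\ge R^2+s^2$ for $s\ge0$, and hence
\[
|x+se-y|\ge\tfrac12(R+s)\qquad\text{for }s\ge0,\ |y|\le\delta .
\]
The function $K_\delta*P$ tends to zero at infinity because $P\in L^3$. Therefore \eqref{eq:abstract} implies
\[
|K_\delta*P(x)|\le\int_0^\infty\bigl(|\Delta K_\delta*f|+|\nabla K_\delta|*|F|+K_\delta*|g|\bigr)(x+se)\,ds .
\]
We use $\|\Delta K_\delta\|_1=C\delta^{-2}$ in the first term, and $\|\nabla K_\delta\|_1=C\delta^{-1}$ together with \eqref{eq:F-line} in the second. With Lemma~\ref{lem:hardy} we arrive at
\begin{equation}\label{eq:pointwise}
|P(x)|\le C\Bigl(\delta^2H(x)+\frac{R^{1-\gamma}}{\delta^2}+\frac{k^{1/2}R^{1/2-\gamma}}{\delta}
+\frac1{\delta^2}\int_{|y_h|<\delta}\Lambda_k(x_h-y_h)\,dy_h\Bigr).
\end{equation}
The last term is at most $C\delta^{-1}\|\Lambda_k\|_{L^2(\R^2)}\le C\delta^{-1}kR^{-1/2}$. Since $H$ is bounded and $\gamma>5/4$, the choice $\delta=R^{-1/16}$ proves the first estimate in \eqref{eq:pressure-conclusion}.

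\emph{Step 3. The square integral.}
The last term of \eqref{eq:pointwise} is also bounded, for every $\delta$, by $C\mathcal M\Lambda_k(x_h)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator in $\R^2$. Put $\widetilde H=H+R^{-3}$ and choose $\delta=\max\{\delta_1,\delta_2\}$, where
\[
\delta_1=\Bigl(\frac{k^{1/2}R^{1/2-\gamma}}{\widetilde H(x)}\Bigr)^{1/3},\qquad
\delta_2=\Bigl(\frac{R^{1-\gamma}}{\widetilde H(x)}\Bigr)^{1/4}.
\]
Both numbers are at most $k^{1/6}R^{3/4}$, so this choice is allowed for large $k$. The first three terms of \eqref{eq:pointwise} are then bounded by $C(\delta_1^2+\delta_2^2)\widetilde H$. Thus
\[
|P(x)|\le C\bigl(kR^{1-2\gamma}\widetilde H(x)\bigr)^{1/3}+C\bigl(R^{1-\gamma}\widetilde H(x)\bigr)^{1/2}+C\mathcal M\Lambda_k(x_h).
\]
We have $\int_{A_k}\widetilde H\le C$, and so $\int_{A_k}\widetilde H^{2/3}\le CR$ by H\"older's inequality. Moreover $\int_{A_k}(\mathcal M\Lambda_k)^2dx\le CR\|\Lambda_k\|_{L^2(\R^2)}^2$. In view of \eqref{eq:Lambda},
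\[
\int_{A_k}P^2\,dx\le Ck^{2/3}2^{k(5-4\gamma)/3}+C2^{k(1-\gamma)}+Ck^2\lambda_k^2 .
\]
The first two terms are summable in $k$. The sum of the third over $k\le n$ is at most $Cn^2$. This proves the second estimate in \eqref{eq:pressure-conclusion}.
\end{proof}

\subsection{The radial magnetic component}

On spheres a Poincar\'e inequality is available. The following is a weighted version of the energy argument for $x\cdot b$ used by Backus~\cite{Backus} and Busse~\cite{Busse}.

\begin{proposition}\label{prop:radial}
Under the assumptions of Theorem~\ref{thm:radial}, for all large $R$,
\[
\int_{B_{2R}}\frac{(x\cdot b)^2}{|x|^2}\,dx\le CR .
\]
\end{proposition}

\begin{proof}
Put $r=|x|$, $a=u+cb$, $\Theta=x\cdot b$ and $m=x\cdot a$, so that $|m|\le C\jx^{-1/2}$. Let
\[
W=(1+r^2/R^2)^{-5/4},\qquad y=\frac{r^2}{R^2+r^2}\in[0,1).
\]
A direct computation gives
\begin{equation}\label{eq:W}
\nabla W=-\frac52\,yW\frac{x}{r^2},\qquad
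\Delta W=\Bigl(\frac{45}4y^2-\frac{15}2y\Bigr)\frac W{r^2}\le\frac{15}4\,\frac W{r^2}.
\end{equation}
Since $|\nabla\Theta|\le|b|+r|\nabla b|$ and $Wr^2\le R^2$, Lemma~\ref{lem:background} shows that $X=\int W|\nabla\Theta|^2$ is finite. Because $\Div b=0$, the function $\Theta$ has zero mean on every sphere centered at the origin. The first nonzero eigenvalue of the unit sphere is $2$, so
\begin{equation}\label{eq:poincare}
\int W\frac{\Theta^2}{r^2}\le\frac X2 .
\end{equation}
We also note that
\[
Y:=\int Wm^2|b|^2\le C\sup(rW)\int\frac{|b|^2}{r^2}\le CR .
\]

Test \eqref{eq:Theta} with $\chi_\rho W\Theta$, where $\chi_\rho$ is a radial cutoff at scale $\rho$ equal to one on $B_\rho$. As $\chi_\rho W$ is radial, the drift enters only through the bounded function $m$. All integrands are thus dominated by $CW(|\nabla\Theta|^2+\Theta^2/r^2+m^2|b|^2)$, and we may let $\rho\to\infty$:
\[
\eta X=\frac\eta2\int\Theta^2\Delta W+\frac12\int\Theta^2\,a\cdot\nabla W-\int m\,b\cdot(W\nabla\Theta+\Theta\nabla W).
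\]
By \eqref{eq:W}, $|a\cdot\nabla W|=\frac52y|m|W/r^2\le CR^{-1/2}W/r^2$. Using \eqref{eq:poincare} in all three terms, we get
\[
\eta X\le\frac{15}{16}\eta X+CR^{-1/2}X+CX^{1/2}Y^{1/2}.
\]
Hence $X\le CY\le CR$ for large $R$. The assertion follows from \eqref{eq:poincare}, since $W\ge5^{-5/4}$ on $B_{2R}$.
\end{proof}

\section{A logarithmic pressure criterion}\label{sec:energy}

Liu and Luo \cite[Proposition 4.1]{LiuLuo} showed that $P\in L^2$ implies $u=b=0$, by truncating each component of the Els\"asser fields. We truncate their moduli instead, and spread the truncation over many amplitudes. This gains a full logarithm.

\begin{proposition}\label{prop:energy}
Let $(u,b,P)$ be a smooth solution of \eqref{eq:mhd} satisfying \eqref{eq:background}, and put $E_\varepsilon=\{|u|+|b|>\varepsilon\}$. If
\begin{equation}\label{eq:criterion}
\liminf_{\varepsilon\to0}\frac{\|P\|_{L^2(E_\varepsilon)}}{\log(1/\varepsilon)}<\infty,
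\end{equation}
then $u=b=0$. Condition \eqref{eq:criterion} holds whenever \eqref{eq:pressure-conclusion} does.
\end{proposition}

\begin{proof}
With $\alpha=(\nu+\eta)/2$ and $\beta=(\nu-\eta)/2$, the fields $\zeta^\pm=u\pm b$ are divergence free and solve
\begin{equation}\label{eq:elsasser}
-\alpha\Delta\zeta^\pm-\beta\Delta\zeta^\mp+(\zeta^\mp\cdot\nabla)\zeta^\pm+\nabla P=0 .
\end{equation}
For small $\varepsilon>0$ put $N=\frac12\log(1/\varepsilon)$ and
\[
\phi(t)=\begin{cases}
0,&t\le\varepsilon,\\
N^{-1}\log(t/\varepsilon),&\varepsilon<t<\sqrt\varepsilon,\\
1,&t\ge\sqrt\varepsilon,
\end{cases}
\qquad V^\pm=\phi(|\zeta^\pm|)\zeta^\pm .
\]
By \eqref{eq:background}, the Lipschitz fields $V^\pm$ have compact support. Let $\Psi(t)=\int_0^ts\phi(s)\,ds$. Then
\[
\int(\zeta^\mp\cdot\nabla)\zeta^\pm\cdot V^\pm=\int\zeta^\mp\cdot\nabla\Psi(|\zeta^\pm|)=0 .
\]
Testing \eqref{eq:elsasser} with $V^\pm$ therefore gives
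\begin{equation}\label{eq:tested}
\int(\alpha\nabla\zeta^\pm+\beta\nabla\zeta^\mp):\nabla V^\pm=\int P\Div V^\pm .
\end{equation}
Since $t\phi'(t)=N^{-1}$ on $(\varepsilon,\sqrt\varepsilon)$ and $\Div\zeta^\pm=0$, we have, almost everywhere,
\begin{align*}
|\nabla V^\pm-\nabla\zeta^\pm|&\le(1+N^{-1})|\nabla\zeta^\pm|\,\mathbf 1_{\{|\zeta^\pm|\le\sqrt\varepsilon\}},\\
|\Div V^\pm|&\le N^{-1}|\nabla\zeta^\pm|\,\mathbf 1_{\{\varepsilon<|\zeta^\pm|\le\sqrt\varepsilon\}} .
\end{align*}
The gradient of $\zeta^\pm$ vanishes almost everywhere on $\{\zeta^\pm=0\}$. By dominated convergence,
\[
\sigma_\varepsilon^\pm:=\|\nabla\zeta^\pm\|_{L^2(|\zeta^\pm|\le\sqrt\varepsilon)}\to0\qquad\text{as }\varepsilon\to0 .
\]
Thus $\nabla V^\pm\to\nabla\zeta^\pm$ in $L^2$. The right side of \eqref{eq:tested} is at most $N^{-1}\|P\|_{L^2(E_\varepsilon)}\sigma_\varepsilon^\pm$ in absolute value, and by \eqref{eq:criterion} this tends to zero along a sequence. Adding the limits for the two signs, we find
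\[
0=\alpha\bigl(\|\nabla\zeta^+\|_2^2+\|\nabla\zeta^-\|_2^2\bigr)+2\beta\int\nabla\zeta^+:\nabla\zeta^-
=2\nu\|\nabla u\|_2^2+2\eta\|\nabla b\|_2^2 .
\]
So $u$ and $b$ are constant, and they vanish by \eqref{eq:background}.

Finally, assume \eqref{eq:pressure-conclusion}. Since $U\in L^6$, we have $|E_\varepsilon|\le C\varepsilon^{-6}$. With $R=\varepsilon^{-24}$,
\[
\int_{E_\varepsilon}P^2\le\int_{B_R}P^2+CR^{-1/4}|E_\varepsilon|\le C\bigl(\log(1/\varepsilon)\bigr)^2 ,
\]
which gives \eqref{eq:criterion}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In each case it suffices to prove $u=b=0$, for then \eqref{eq:mhd} gives $\nabla P=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a,\theta,v,w$ be as in Lemma~\ref{lem:structural}. By Lemma~\ref{lem:background}, $a,b,\theta,f$ are admissible. Under either hypothesis $|f|\le C\jx^{-3/2}$, which implies \eqref{eq:f-tail}. Under the first hypothesis $f\in L^{12/7}$, because $\frac{12}7\gamma>3$. Under the second, $\nabla f\in L^{6/5}$. Proposition~\ref{prop:theta} therefore gives \eqref{eq:theta-tail}.

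Identity \eqref{eq:directional} has the form \eqref{eq:abstract}, with $\nu f$ in place of $f$, with $F=fv$ and with $g=w\cdot\nabla\theta$. Since $|v|+|w|\le C|U|$, Proposition~\ref{prop:pressure} applies with decay exponent $3/2$ and $h=|\nabla\theta|$. It yields \eqref{eq:pressure-conclusion}, and Proposition~\ref{prop:energy} gives $u=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Write $u_r=u\cdot x/|x|$, $b_r=b\cdot x/|x|$ and $\Omega_R=B_{2R}\setminus B_R$. By Proposition~\ref{prop:radial} and \eqref{eq:radial-decay},
\[
\|u_r\|_{L^2(\Omega_R)}+\|b_r\|_{L^2(\Omega_R)}\le CR^{1/2}
\]
for large $R$. In \eqref{eq:local-energy} take a radial cutoff at scale $R$, equal to one on $B_R$ and supported in $B_{2R}$. Only $u_r$ and $b_r$ meet its gradient. Let $Q=|P|+|U|^2\in L^3$. The right side of \eqref{eq:local-energy} is at most
\[
CR^{-2}\|Q\|_{L^1(\Omega_R)}+CR^{-1}\|Q\|_{L^2(\Omega_R)}R^{1/2}\le C\|Q\|_{L^3(\Omega_R)},
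\]
which tends to zero as $R\to\infty$. Hence $\nabla u=\nabla b=0$, and $u=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
In case (i), identity \eqref{eq:directional} with $c=0$ reads
\[
\partial_zP=\nu\Delta u_3+\Div(b_3b-u_3u).
\]
In case (ii) we take $c=\pm1$. Then $w=0$ because $\nu=\eta$, and
\[
\partial_zP=\nu\Delta\zeta_3^\pm-\Div(\zeta_3^\pm\zeta^\mp).
\]
In both cases Proposition~\ref{prop:pressure} applies with $g=0$, and Proposition~\ref{prop:energy} finishes the proof.
\end{proof}

\begin{remark}\label{rem:c}
Theorems~\ref{thm:main} and~\ref{thm:radial} cover every nontrivial linear combination of $u$ and $b$ except the multiples of $b$. A decay condition on $b$ alone is satisfied by $b=0$. A criterion of that kind would therefore contain the full Liouville theorem for the stationary Navier--Stokes equations.
\end{remark}

\begin{remark}\label{rem:limits}
We do not claim that the rates $7/4$, $3/2$ and $5/4$ are optimal. The first is used only through $f\in L^{12/7}$, which comes from the exponent $4$ in Lemma~\ref{lem:L4}. We do not know whether $3/2<\gamma\le7/4$ suffices in Theorem~\ref{thm:main} without the condition on $\nabla f$. Nor do we know whether $u_3\in L^{12/7}$ suffices without any pointwise decay. The argument has no power of $R$ to spare in \eqref{eq:theta-tail}: the two factors $(\log R)^{1/2}$, from Lemma~\ref{lem:line} and from \eqref{eq:tau}, make up exactly the logarithm allowed by \eqref{eq:criterion}.
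\end{remark}

\end{document}
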